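\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\C\mathrm{P}}
\newcommand{\CH}{\C\mathrm{H}}
\newcommand{\X}{\mathcal X}
\newcommand{\HH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ri}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Hypersurfaces with two principal curvatures]{A short classification of non-Hopf hypersurfaces in $\CP^2$ and $\CH^2$ with two principal curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-Hopf hypersurfaces in $\CP^2$ and $\CH^2$ with two distinct principal curvatures are known to form, locally, a 2-parameter family. We give a short and elementary proof. One Lie bracket applied to the double principal curvature shows that the shape operator depends on a single variable. The differential equations in that variable, the existence of the hypersurfaces and their uniqueness then all come from the algebra generated by one tridiagonal $3\times3$ matrix.
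\end{abstract}
\maketitle

\section{Introduction}

Let $g$ denote the number of distinct principal curvatures of a real hypersurface in $\CP^n$ or $\CH^n$. For $n\ge3$, Cecil and Ryan \cite{CR} and Montiel \cite{Mo} showed that $g\le2$ occurs only for open subsets of homogeneous Hopf hypersurfaces. Niebergall and Ryan \cite[Question 9.2]{NR} asked about $n=2$. In that dimension the Hopf case gives nothing new, but there is a 2-parameter family of non-Hopf examples. These were found and classified independently by Ivey and Ryan \cite{IR} and by D\'iaz-Ramos, Dom\'inguez-V\'azquez and Vidal-Casti\~neira \cite{DDV}.

The proof in \cite{IR} uses exterior differential systems. It eliminates four unknown functions through successive integrability conditions, and then builds the examples from a Frobenius system on a unitary group. The proof in \cite{DDV} determines the Levi-Civita connection of the hypersurface and finds a foliation by flat Lagrangian surfaces with parallel mean curvature. It then uses the classification of such surfaces and the theory of polar actions; see also \cite{DDV2}.

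We reprove the non-Hopf classification in the form given in \cite{IR}, including the global existence theorem (see \S\ref{statements}). Only the standard formulas of \S\ref{basic} are assumed. There are two simplifications. First, once a single bracket has been computed, the double principal curvature $\nu$ is a function of one variable, and $\nu'$ and $\nu''$ determine the rest of the shape operator (\S\ref{codazzi}). Second, the differential equations of \cite{IR} say exactly that a certain commutative algebra of matrices is constant along the hypersurface (\S\ref{frames}). Exponentiating this algebra gives the symmetry group and an explicit parametrization, with no integrability condition left to check.

Several ingredients are borrowed. The principal frame and the angle $\theta$ of \S\ref{codazzi} are those of \cite{DDV,DDV2}, as is the idea of sweeping out the hypersurface from a curve in a totally real plane. From \cite{IR} we take the idea of starting from $d^2\nu=0$ and the way exceptional values of the angle are excluded. Up to normalization, the matrices $\ri P$, $\ri Q$, $K$ of \S\ref{frames} also appear there, together with the fact that the first two commute.

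Throughout, manifolds are connected, maps are $C^\infty$, and hypersurfaces are immersed.

\section{Basic equations}\label{basic}

Let $\X$ be $\CP^2$ or $\CH^2$, with holomorphic sectional curvature $4c\neq0$, complex structure $J$ and connection $\widetilde\nabla$. A hypersurface $M$ with local unit normal $\xi$ has shape operator $AZ=-\widetilde\nabla_Z\xi$ and structure vector $W=-J\xi$. Write $\varphi Z$ for the tangential part of $JZ$. We need the identity
\begin{equation}\label{dW}
\nabla_ZW=\varphi AZ
\end{equation}
and the Codazzi equation
\begin{equation}\label{cod}
(\nabla_ZA)Z'-(\nabla_{Z'}A)Z
=c\big(\ip ZW\varphi Z'-\ip{Z'}W\varphi Z+2\ip Z{\varphi Z'}W\big).
\end{equation}
For these, and for the following model of $\X$, see \cite[\S1]{NR}.

Give $\C^3$, with standard basis $e_0,e_1,e_2$, the Hermitian form
\[
(u,v)=c^{-1}u_0\bar v_0+u_1\bar v_1+u_2\bar v_2 .
\]
Let $G$ be its unitary group and $\one$ the identity matrix. Then $\X$ is the quotient of $\{z:(z,z)=1/c\}$ by the unit scalars, and $G$ acts on it by holomorphic isometries. The quotient map $\pi$ identifies $z^\perp$ with $T_{\pi(z)}\X$, and multiplication by $\ri$ with $J$. Along a horizontal curve $z(t)$, covariant differentiation is ordinary differentiation followed by orthogonal projection to $z^\perp$.

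A map $F$ into $G$ with columns $(z,E_1,E_2)$ thus defines a unitary frame $(E_1,E_2)$ along $\pi\circ z$. Write
\[
F^{-1}dF=\Omega+\ri\sigma\one,\qquad \sigma \text{ real},\quad \Omega_{00}=0 .
\]
Multiplying $F$ by $e^{\ri f}$ leaves $\Omega$ unchanged and adds $df$ to $\sigma$. So along any given curve we may arrange $\sigma=0$, which makes $z$ horizontal. Hence, for $j,k\in\{1,2\}$,
\begin{equation}\label{omega}
\begin{gathered}
d(\pi\circ z)=\Omega_{10}E_1+\Omega_{20}E_2,\qquad
\widetilde\nabla E_k=\Omega_{1k}E_1+\Omega_{2k}E_2,\\
\Omega_{0k}=-c\,\overline{\Omega_{k0}},\qquad \Omega_{jk}=-\overline{\Omega_{kj}},
\end{gathered}
\end{equation}
the second line expressing that $F$ takes values in $G$. The Maurer--Cartan equation gives
\begin{equation}\label{MC}
Z\Omega(Z')-Z'\Omega(Z)+[\Omega(Z),\Omega(Z')]-\Omega([Z,Z'])\in\ri\R\one .
\end{equation}

\section{The non-Hopf case}\label{statements}

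Put $\alpha=\ip{AW}W$. As in \cite{IR,DDV}, the classification concerns the open set where $W$ is not principal, so we call $M$ \emph{non-Hopf} if $AW\ne\alpha W$ at every point. Such an $M$ has a local orthonormal frame $(W,X,Y)$ with
\[
AW=\alpha W+\beta X,\qquad \beta\ne0,\qquad Y=JX .
\]
We call this a \emph{standard frame}. Reversing both $X$ and $Y$ changes the sign of $\beta$, so one may always take $\beta>0$. Let $\HH$ be the smallest $A$-invariant distribution containing $W$. If
\begin{equation}\label{shape}
AW=\alpha W+\beta X,\qquad AX=\beta W+\lambda X,\qquad AY=\nu Y,
\end{equation}
then $\HH$ is spanned by $W$ and $X$.

\begin{prop}\label{alg}
A non-Hopf hypersurface has $g\le2$ everywhere if and only if \eqref{shape} holds with
\begin{equation}\label{rel}
(\alpha-\nu)(\lambda-\nu)=\beta^2 .
\end{equation}
In that case $A-\nu\one$ has rank one, and $g=2$.
\end{prop}

\begin{proof}
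Since $A$ is not scalar, $g\le2$ means that $A=\nu\one+\rho\ip{\cdot}{U}U$ at each point, for some $\nu$, some $\rho\ne0$ and some unit vector $U$. Applying this to $W$ gives $(\alpha-\nu)W+\beta X=\rho\ip WU U$. As $\beta\ne0$, the vector $U$ lies in the span of $W$ and $X$. This gives \eqref{shape}, and \eqref{rel} holds because $A-\nu\one$ has rank one. Conversely, \eqref{shape} and \eqref{rel} make $A-\nu\one$ of rank one.
\end{proof}

The next three statements make up the classification of \cite{IR}. They are proved in \S\ref{frames}.

\begin{theorem}\label{necessary}
Let $M\subset\X$ be non-Hopf with $g\le2$. Then $\HH$ is an integrable distribution of rank $2$, the functions $\alpha,\beta,\lambda,\nu$ are constant on its leaves, and
\begin{equation}\label{ode}
\begin{aligned}
\alpha'&=\beta(\alpha+\lambda-3\nu),\\
\beta'&=\beta^2+\lambda^2+\nu(\alpha-2\lambda)+c,\\
\lambda'&=\frac{(\lambda-\nu)(\lambda^2-\alpha\lambda-c)}{\beta}+\beta(2\lambda+\nu),
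\end{aligned}
\end{equation}
where the prime denotes differentiation along $Y$. Moreover, $\nu'$ never vanishes.
\end{theorem}

\begin{theorem}\label{existence}
Let $\alpha(s),\beta(s),\lambda(s),\nu(s)$ be any solution of \eqref{ode} on an open interval $I$, with $\beta$ nowhere zero. Then there is an immersion $\Phi:I\times\R^2\to\X$ with a standard frame in which $Y=\partial/\partial s$ and the shape operator is given by \eqref{shape} with these functions. The leaves of $\HH$ are the slices $\{s\}\times\R^2$. They are flat, and $\Phi$ maps each of them onto an orbit of an abelian group of isometries of $\X$.
\end{theorem}

\begin{corollary}\label{classification}
If the solution in Theorem \ref{existence} also satisfies \eqref{rel}, then $\Phi$ is a non-Hopf hypersurface with $g=2$. Every non-Hopf hypersurface in $\X$ with $g\le2$ is locally congruent to one of these.
\end{corollary}

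To count the examples, note that the solutions of \eqref{rel} with $\beta>0$ form two smooth graphs
\[
\nu=\tfrac12\Big(\alpha+\lambda\pm\sqrt{(\alpha-\lambda)^2+4\beta^2}\Big)
\]
over a half-space in $\R^3$. Reversing $\xi$ changes the signs of $\alpha,\lambda,\nu$ and exchanges the graphs, so we keep only one. On it, \eqref{ode} is a smooth vector field, and each trajectory gives a hypersurface with $g=2$. The values of $\alpha,\beta,\lambda,\nu$ are congruence invariants, so distinct maximal trajectories give hypersurfaces with no congruent open subsets. Since $\nu'\neq0$, each trajectory meets a level surface of $\nu$ at most once, and transversally. The examples therefore form a 2-parameter family.

\section{The Codazzi calculation}\label{codazzi}

\begin{prop}\label{onevar}
Let $M\subset\X$ be non-Hopf with $g\le2$. Then $\nabla_YY=0$, and the 1-form $y=\ip{\cdot}{Y}$ is closed. Locally $y=ds$, the functions $\alpha,\beta,\lambda,\nu$ depend only on $s$, and $\nu'\ne0$.
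\end{prop}

\begin{proof}
By Proposition \ref{alg}, the smooth tensor $A-\nu\one$ has rank one and image in $\HH$. So locally there are smooth functions $\rho\ne0$ and $\theta$ such that, with $a=\cos\theta$ and $b=\sin\theta$,
\[
A=\nu\one+\rho\ip{\cdot}{U}U,\qquad U=aW-bX .
\]
Then
\begin{equation}\label{abl}
\alpha=\nu+\rho a^2,\qquad \beta=-\rho ab,\qquad \lambda=\nu+\rho b^2,
\end{equation}
and in particular $ab\neq0$. Put $V=bW+aX$, so that $(U,V,Y)$ is orthonormal and
\[
W=aU+bV,\quad \varphi U=-bY,\quad \varphi V=aY,\quad \varphi Y=-X=bU-aV .
\]

We use the Codazzi equation only modulo $U$, where
\[
(\nabla_ZA)Z'\equiv(Z\nu)Z'+\rho\ip{Z'}U\nabla_ZU .
\]
For the pairs $(V,Y)$, $(U,V)$ and $(Y,U)$, equation \eqref{cod} becomes
\begin{align}
(V\nu)Y-(Y\nu)V&=-3cab\,V,\label{c1}\\
(U\nu)V-\rho\nabla_VU&=c\,Y,\label{c2}\\
\rho\nabla_YU-(U\nu)Y&=c(1-3b^2)V.\label{c3}
\end{align}
These are equalities, since every term is orthogonal to $U$. The first says that $V\nu=0$ and $Y\nu=3cab$. Write $U\nu=\rho p$.

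The $X$-component of \eqref{dW} is $Z\theta+\ip{\nabla_ZU}V=-\nu\,y(Z)$. With \eqref{c2} and \eqref{c3} this gives
\begin{equation}\label{theta}
V\theta=-p,\qquad Y\theta=-\nu-\frac{c(1-3b^2)}{\rho}.
\end{equation}
Also by \eqref{dW}, $\ip{\nabla_YY}W=-\nu\ip Y{\varphi Y}=0$, so $\nabla_YY$ is a multiple of $X$. By \eqref{c3} its $U$-component is $-p$. Hence
\begin{equation}\label{acc}
\nabla_YY=(p/b)X .
\end{equation}

We claim that $p=0$. From \eqref{c2}, \eqref{c3} and \eqref{acc},
\begin{align*}
\ip{[V,Y]}U&=-\ip Y{\nabla_VU}+\ip V{\nabla_YU}=c(2-3b^2)/\rho,\\
\ip{[V,Y]}Y&=\ip V{\nabla_YY}=ap/b .
\end{align*}
Therefore $[V,Y]\nu=cp(2-3b^2+3a^2)=cp(2+3\cos2\theta)$. On the other hand,
\[
V(Y\nu)-Y(V\nu)=V(3cab)=-3cp\cos2\theta .
\]
Comparing, we find $p\,(1+3\cos2\theta)=0$. On the open set where $p\ne0$, the angle $\theta$ is thus locally constant, and then $p=-V\theta=0$. So this set is empty.

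We now have $\nabla_YY=0$ and
\[
d\nu=3cab\,y\ne0 .
\]
Thus $\HH=\ker y=\ker d\nu$ is integrable, so $dy$ vanishes on $\HH$. Also $dy(Y,\cdot)=\ip{\nabla_YY}{\cdot}=0$. Hence $dy=0$. Work in a coordinate cube whose first coordinate $s$ satisfies $ds=y$; on functions of $s$, the field $Y$ acts as $d/ds$. Then $\nu$ is a function of $s$. So is $\sin2\theta=2\nu'/(3c)$, and hence, by continuity, so is $\theta$. By \eqref{theta},
\[
c(1-3b^2)=-\rho\,(\theta'+\nu),
\]
so $d\rho$ vanishes on $\HH$ wherever $3b^2\ne1$. Such points are dense: if $3b^2=1$ on an open set, then $\theta'=0$ and so $\nu=0$ there, contradicting $d\nu\neq0$. Thus $\rho$ is a function of $s$, and \eqref{abl} finishes the proof.
\end{proof}

\section{Moving frames and the construction}\label{frames}

Given functions $\alpha,\beta,\lambda,\nu$ of $s$ with $\beta\neq0$, define
\[
P=\begin{pmatrix}0&c&0\\1&\alpha&\beta\\0&\beta&\lambda\end{pmatrix},\quad
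Q=\begin{pmatrix}0&0&c\\0&\beta&\lambda\\1&\lambda&\delta\end{pmatrix},\quad
K=\begin{pmatrix}0&0&c\\0&0&\nu\\-1&-\nu&0\end{pmatrix},
\]
where $\delta=(\beta^2+\lambda^2-\alpha\lambda-c)/\beta$. With respect to $(\ ,\ )$, the matrices $P$ and $Q$ are self-adjoint and $K$ is skew-adjoint. Let $\fa=\fa(s)$ be the commutative algebra of real polynomials in $P(s)$. Squaring $P$ shows that
\[
\beta Q=P^2-\alpha P-c\one,
\]
so $\fa$ is spanned by $\one,P,Q$. These matrices form a basis of $\fa$, because they send $e_0$ to $e_0,e_1,e_2$. For the same reason, a matrix that commutes with $P$ is determined by its first column.

\begin{lemma}\label{lax}
The system \eqref{ode} holds if and only if $P'+[K,P]\in\fa$.
\end{lemma}

\begin{proof}
We have
\[
P'+[K,P]=\begin{pmatrix}
0&c\beta&c(\lambda-\nu)\\
\beta&\alpha'+2\beta\nu&\beta'+\nu(\lambda-\alpha)-c\\
\lambda-\nu&\beta'+\nu(\lambda-\alpha)-c&\lambda'-2\beta\nu
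\end{pmatrix}.
\]
The only element of $\fa$ with this first column is
\[
\beta P+(\lambda-\nu)Q=\begin{pmatrix}
0&c\beta&c(\lambda-\nu)\\
\beta&\beta(\alpha+\lambda-\nu)&\beta^2+\lambda(\lambda-\nu)\\
\lambda-\nu&\beta^2+\lambda(\lambda-\nu)&\beta\lambda+\delta(\lambda-\nu)
\end{pmatrix}.
\]
Equality of the two matrices is exactly \eqref{ode}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{necessary}]
By Proposition \ref{onevar}, only \eqref{ode} remains to be proved. Lift $M$ locally to a map $F=(z,E_1,E_2)$ into $G$, with $E_1=-\xi$ and $E_2=-Y$. Then
\begin{equation}\label{dictionary}
W=\ri E_1,\qquad X=\ri E_2,\qquad Y=-E_2,\qquad \widetilde\nabla_ZE_1=AZ .
\end{equation}
By \eqref{omega} and \eqref{shape}, these relations determine every entry of $\Omega$ except $\Omega_{22}(Z)=\ri\ip{\nabla_ZX}Y$. This entry vanishes for $Z=Y$, since $\nabla_YY=0$. For $Z=W$, integrability of $\HH$ and \eqref{dW} give $\ip{\nabla_WX}Y=\ip{\nabla_XW}Y=\lambda$. Hence $\Omega(W)=\ri P$, $\Omega(Y)=K$ and $\Omega(X)=\ri\widetilde Q$, where $\widetilde Q$ is a real matrix that agrees with $Q$ except possibly in the bottom right entry.

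Since $dy=0$, both $[W,X]$ and $[Y,W]$ lie in $\HH$. The real part of \eqref{MC} for the pair $(W,X)$ is therefore $[P,\widetilde Q]=0$. As $\widetilde Q$ and $Q$ have the same first column, they are equal. Thus
\begin{equation}\label{frame}
\Omega(W)=\ri P,\qquad \Omega(X)=\ri Q,\qquad \Omega(Y)=K .
\end{equation}
Now $K$ is constant along $W$, so \eqref{MC} for the pair $(Y,W)$ says that $P'+[K,P]$ is a real linear combination of $\one,P,Q$. Lemma \ref{lax} gives \eqref{ode}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Fix $s_0\in I$, and let $R:I\to G$ solve the linear equation $R'=RK$ with $R(s_0)=\one$. The algebra $R\fa R^{-1}$ has the basis $\one,\widehat P,\widehat P^2$, where $\widehat P=RPR^{-1}$. By Lemma \ref{lax} it contains
\[
\widehat P'=R\,(P'+[K,P])\,R^{-1},
\]
and so it also contains $(\widehat P^2)'=\widehat P'\widehat P+\widehat P\widehat P'$. A smoothly varying subspace that contains the derivatives of a basis is constant. Hence
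\begin{equation}\label{const}
R(s)\,\fa(s)\,R(s)^{-1}=\fa(s_0)\qquad\text{for all }s\in I .
\end{equation}

Define a homomorphism $h:\R^2\to G$ by $h(t)=\exp\big(\ri t_1P(s_0)+\ri t_2Q(s_0)\big)$, and put
\[
F(s,t)=h(t)R(s),\qquad \Phi(s,t)=\pi\big(h(t)R(s)e_0\big).
\]
By \eqref{const}, conjugation by $R(s)^{-1}$ maps $\fa(s_0)/\R\one$ isomorphically onto $\fa(s)/\R\one$. So there is a smooth invertible $2\times2$ matrix $L(s)$ such that
\begin{equation}\label{L}
R(s)^{-1}\big(t_1P(s_0)+t_2Q(s_0)\big)R(s)\equiv w_1P(s)+w_2Q(s)\mod\R\one
\end{equation}
whenever $w=L(s)t$. Differentiating $F$, we obtain
\[
\Omega=\ri P\,\omega_1+\ri Q\,\omega_2+K\,ds,\qquad
\begin{pmatrix}\omega_1\\ \omega_2\end{pmatrix}=L(s)\begin{pmatrix}dt_1\\ dt_2\end{pmatrix}.
\]

Let $(W,X,Y)$ be the frame on $I\times\R^2$ dual to $(\omega_1,\omega_2,ds)$. Then $Y=\partial/\partial s$ and \eqref{frame} holds. By \eqref{omega}, the first columns in \eqref{frame} say that $d\Phi$ takes $W,X,Y$ to $\ri E_1,\ri E_2,-E_2$. So $\Phi$ is an immersion with unit normal $\xi=-E_1$, the frame is orthonormal, and \eqref{dictionary} holds. The second columns then give \eqref{shape}. In particular the frame is standard and $\HH=\ker ds$. On each slice the metric $\omega_1^2+\omega_2^2$ has constant coefficients in $t_1,t_2$, so it is flat. The image of the slice is the orbit of $\Phi(s,0)$ under $h(\R^2)$.
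\end{proof}

\begin{proof}[Proof of Corollary \ref{classification}]
The first assertion follows from Proposition \ref{alg}. For the second, let $M$ be non-Hopf with $g\le2$, and let $x\in M$. By Propositions \ref{alg} and \ref{onevar} and Theorem \ref{necessary}, the shape operator near $x$ gives a solution of \eqref{ode} and \eqref{rel}. Let $R,h,L,\Phi$ be built from this solution, with $s_0=s(x)$. The lift $F$ of $M$ in the proof of Theorem \ref{necessary} satisfies \eqref{frame}, and after moving $M$ by an element of $G$ we may assume $F(x)=\one$.

Starting at $x$, flow along $Y$ for time $s-s_0$, and then along $w_1W+w_2X$ for unit time. This defines coordinates $(s,w)$ on $M$ near $x$. Rescale $F$ along such a path so that $\sigma=0$. By \eqref{frame}, on the first leg $F$ solves $F'=FK$. On the second leg $s$ is fixed, so $F$ solves a linear equation with constant coefficients. Its value at the endpoint is therefore
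\[
R(s)\exp\big(\ri w_1P(s)+\ri w_2Q(s)\big).
\]
By \eqref{L}, this is a unit scalar multiple of $h(t)R(s)$, where $t=L(s)^{-1}w$. Thus, in the coordinates $(s,t)$, the immersion of $M$ is $\Phi$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CR}
T.~E. Cecil and P.~J. Ryan, \emph{Focal sets and real hypersurfaces in complex projective space}, Trans. Amer. Math. Soc. \textbf{269} (1982), 481--499.

\bibitem{DDV}
J.~C. D\'iaz-Ramos, M. Dom\'inguez-V\'azquez and C. Vidal-Casti\~neira, \emph{Real hypersurfaces with two principal curvatures in complex projective and hyperbolic planes}, J. Geom. Anal. \textbf{27} (2017), 442--465; arXiv:1310.0357.

\bibitem{DDV2}
J.~C. D\'iaz-Ramos, M. Dom\'inguez-V\'azquez and C. Vidal-Casti\~neira, \emph{Strongly 2-Hopf hypersurfaces in complex projective and hyperbolic planes}, arXiv:1609.01978.

\bibitem{IR}
T.~A. Ivey and P.~J. Ryan, \emph{Hypersurfaces in $\CP^2$ and $\CH^2$ with two distinct principal curvatures}, arXiv:1311.1973.

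\bibitem{Mo}
S. Montiel, \emph{Real hypersurfaces of a complex hyperbolic space}, J. Math. Soc. Japan \textbf{37} (1985), 515--535.

\bibitem{NR}
R. Niebergall and P.~J. Ryan, \emph{Real hypersurfaces in complex space forms}, in: Tight and Taut Submanifolds, MSRI Publications \textbf{32}, Cambridge University Press, 1997, 233--305.

\end{thebibliography}
\end{document}
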